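\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\let\tilde\widetilde
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\inv}{^{-1}}
\newcommand{\Long}{^{\mathrm{long}}}
\newcommand{\Short}{^{\mathrm{short}}}
\newcommand{\Nst}{\widehat{\mathcal{N}}^{\mathrm{st}}}
\newcommand{\res}{{}_{\Gamma}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Weil}{R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
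\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Lifting: A short reduction of conorms]
{Lifting representations of finite reductive groups:
A short reduction of conorms to special cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tilde G$ and $G$ be quasisplit connected reductive groups over a
field $k$, related by a parascopic datum. Adler and Lansky attach to the
datum a \emph{conorm}, which carries stable semisimple conjugacy classes
of the dual $G^\wedge$ to those of $\tilde G^\wedge$. They then reduce
every conorm to a list of special cases, many of which come from
morphisms of dual groups. We give a short proof of this reduction, over
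an arbitrary field, by factoring a single map of lattices. The original
statement needs two corrections. We make them, and show by example that
both are necessary.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Suppose that $\tilde G$ and $G$ are quasisplit connected reductive groups
over a field $k$, and that a finite group $\Gamma$ acts on a root datum of
$\tilde G$. A \emph{parascopic datum} relates $G$ to this action. Groups
of fixed points and endoscopic groups supply the standard examples. From
such a datum, Adler and Lansky \cite{AL1} obtain a map $\Nst$, the
\emph{conorm}, from stable semisimple classes in $G^\wedge(k)$ to those in
$\tilde G^\wedge(k)$. Over a finite field, it lifts Lusztig series of
$G(k)$ to Lusztig series of $\tilde G(k)$.

The main result of the sequel, \cite[Proposition 11.1]{AL2}, has two
parts. First, every conorm can be assembled from certain basic ones, of
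which a few are set apart in two tables. Second, a conorm assembled
without the tables is induced by a $k$-morphism
$G^\wedge\to\tilde G^\wedge$, called a \emph{pointwise conorm}. The proof
in \cite[\S\S3--11]{AL2}, the only one that we know of, decomposes the
parascopic datum itself. For this it develops pullbacks, compositions and
Weil restrictions of data, works along a composition series of $\Gamma$,
lifts the action of $\Gamma$ to $\tilde G$, and calls on the
classification of Borel and de~Siebenthal.

Our proof needs none of these. Instead we factor the lattice map
$\sum_{\gamma\in\Gamma}\gamma$, and three observations keep the work
short. First, the image of this map contains a regular vector, so the
accompanying map of Weyl groups never has to be computed. Second, on the
root lattice, the map is a diagonal map followed by one sum for each
irreducible component. This factorization involves no choices, so it is
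Galois-equivariant, and it deals with products and Weil restrictions at
once, for every $\Gamma$. Third, a maximal Galois-invariant subsystem that
is not dual-closed can be read off from its short roots.

Our result is Theorem \ref{thm:main}. Its statement includes two
ingredients that \cite{AL2} uses in the proof without listing them: the
power maps $s\mapsto s^m$, and passage to a central quotient
\cite[Example 8.3, Proposition 4.3]{AL2}. More importantly, the original
statement cannot be proved verbatim, because it is incorrect in two
places.
\begin{itemize}
\item
The foldings of $D_4$ to $G_2$ and of $E_6$ to $F_4$ belong in the
tables. The formula given for them in \cite[Example 11.2]{AL2} is not
their conorm, and over $\CC$ they have no pointwise conorm at all
(Proposition \ref{prop:no-pointwise}).
\item
The tables omit the subsystem $C_r^{\,m}$ of $C_{rm}$, with $m\geq3$
factors permuted by the Galois group (Example \ref{ex:missing}).
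\end{itemize}
Apart from these corrections, we prove the full statement, and a little
more: the entries $A_{2n}$, $B_r\times D_s\Long$ with $r>0$, and
$A_3\Long\times A_1\Short$ can be deleted from
\cite[Tables 11.1 and 11.2]{AL2}.

We take definitions from \cite{AL2}, but none of its lemmas. Several of
its ideas do reappear, with proofs: that only the sum $\sum\gamma$ matters
\cite[\S2]{AL2}; the criterion of Lemma \ref{lem:hom}
\cite[Proposition 8.6]{AL2}; the change of torus used to embed a
quasisplit group (\cite[Proposition 3.2]{AL2}, after Kottwitz
\cite{kottwitz}); and the use of a Levi subgroup in type $A_{2n}$
\cite[\S11.3]{AL2}. In the absence of a Galois action, the maximal
subsystems of a root system are well known; see Dyer and Lehrer
\cite{dyer-lehrer} and Habib \cite{habib}.

\textbf{Outline.}
In \S\ref{sec:basic}, we fix notation and state the standard facts that
we use. In \S\ref{sec:norms}, we describe conorms by lattice maps, and
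list the operations and the basic cases. We treat subsystems in
\S\ref{sec:subsystems}, the action of $\Gamma$ in \S\ref{sec:components},
and pointwise conorms in \S\ref{sec:pointwise}. In \S\ref{sec:reduction},
we prove the theorem by one induction. We end with the two
counterexamples, on which the proof does not depend.

\section{Notation and preliminaries}
\label{sec:basic}

Throughout, $k$ is an arbitrary field, and $\Gal(k)=\Gal(k\sep/k)$. All
root data carry a continuous action of $\Gal(k)$, and \emph{invariant}
means stable under this action. They are reduced, except for the
restricted root data below. We abbreviate a root datum to
$\Psi=(X,\Phi)$, and write $W$ for its Weyl group and $w_\alpha$ for the
reflection in $\alpha\in\Phi$. A \emph{subsystem} is a set of roots,
possibly empty, that is stable under its own reflections. It is
\emph{dual-closed} if its coroots form a closed set of coroots. A
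\emph{morphism} $\Psi\to\Psi'$ is an equivariant homomorphism
$q\colon X\to X'$ with $q(\Phi)\subseteq\Phi'$ whose transpose takes
$(q\alpha)^\vee$ to $\alpha^\vee$ for all $\alpha\in\Phi$. Then $q$ is
injective on $\Phi$, and $qw_\alpha=w_{q\alpha}q$, so $q(\Phi)$ is an
invariant subsystem isomorphic to $\Phi$.

\begin{para}[Parascopic data]
Let a finite group $\Gamma$ act on $\tilde\Psi=(\tilde X,\tilde\Phi)$,
commuting with $\Gal(k)$ and preserving a base. The action need not be
faithful. Let $\res\tilde X$ and $\res\tilde\Phi$ be the images of
$\tilde X$ and $\tilde\Phi$ under the map $x\mapsto\bar x$ to the
coinvariants $(\tilde X\otimes\Q)_\Gamma$. They form the
\emph{restricted root datum} $\res\tilde\Psi$ \cite[\S2]{AL3}. The fibers
of $\tilde\Phi\to\res\tilde\Phi$ are the $\Gamma$-orbits, the coroot of
$\bar\theta$ is the multiple of $\sum_\gamma\gamma\theta^\vee$ that pairs
with $\bar\theta$ to give $2$, and the Weyl group is $\tilde W^\Gamma$. If
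$\tilde\Phi$ is irreducible and $\Gamma$ acts faithfully with order $2$ or
$3$, then either $(\tilde\Phi,\res\tilde\Phi)$ has type $(A_{2n},BC_n)$,
or each orbit is an orthogonal set and we are in
Table \ref{table:folding}.

A \emph{parascopic datum} for $(\tilde\Psi,\Gamma,\Psi)$ consists of such
an action and a morphism $q\colon\Psi\to\res\tilde\Psi$
\cite[Definition 2.1]{AL2}. It is a datum for $(\tilde G,\Gamma,G)$ if
$\tilde\Psi$ and $\Psi$ are the root data of $\tilde G$ and $G$ with
respect to some maximal $k$-tori.
\end{para}

\begin{table}[ht]
\[
\begin{array}{l|c|l}
\tilde\Phi & |\Gamma| & \res\tilde\Phi\\ \hline
A_{2n-1}\ (n\geq2) & 2 & C_n\\
D_n\ (n\geq4) & 2 & B_{n-1}\\
E_6 & 2 & F_4\\
D_4 & 3 & G_2
\end{array}
\]
\caption{Foldings with reduced restricted root system}
\label{table:folding}
\end{table}

\begin{para}[Dual groups]
We use three standard facts about reductive groups.
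\begin{enumerate}[(A)]
\item
For each $\Psi$, there is a quasisplit connected reductive $k$-group
$G^\wedge$ with a maximal $k$-torus $T^\wedge$ whose cocharacter module is
$X$ and whose coroots are $\Phi$. Each maximal $k$-torus of $G^\wedge$ is
$gT^\wedge g\inv$ for some $g\in G^\wedge(k\sep)$, and
$\sigma\mapsto g\inv\sigma(g)$ then defines a cocycle $c_g\in Z^1(k,W)$.
Every cocycle arises in this way (\cite{gille},
\cite[Theorem 1.1]{raghunathan}; see \cite[Proposition 6.1]{AL1}). The
pair $(G^\wedge,T^\wedge)$ is unique up to $k$-isomorphism and conjugation
of $T^\wedge$ by an element $g$ with $c_g=1$.
\item
If $\Phi$ has an invariant base, then each morphism $\Psi\to\tilde\Psi$
that is bijective on roots is induced by a $k$-isotypy
$G^\wedge\to\tilde G^\wedge$, that is, a $k$-homomorphism with central
kernel whose image contains the derived group. Isomorphisms are induced by
isomorphisms. (This is the isogeny theorem \cite[XXIII, 4.1]{sga3},
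applied to invariant pinnings.)
\item
A closed invariant subsystem of the roots of $(G^\wedge,T^\wedge)$ is the
root system of a connected reductive $k$-subgroup containing $T^\wedge$
\cite[XXII, 5.4.7 and 5.10.1]{sga3}.
\end{enumerate}
\end{para}

\section{Basic results on norms and conorms}
\label{sec:norms}

\begin{defn}
A \emph{norm} from $\Psi$ to $\tilde\Psi$ is a pair of equivariant
homomorphisms $N\colon X\to\tilde X$ and $i\colon W\to\tilde W$ such that
$Nw=i(w)N$ for all $w\in W$. It is \emph{regular} if $N(X)$ contains a
vector on which no coroot vanishes.
\end{defn}

Such a vector has trivial stabilizer in $\tilde W$, so \emph{a regular
norm is determined by $N$}. We usually omit $i$ from the notation.

The norm of a parascopic datum is
\[
N=N_\Gamma\circ q,\qquad\text{where}\quad
N_\Gamma(\bar x)=\sum_{\gamma\in\Gamma}\gamma x,
\]
with $i(w_\alpha)=w_{q\alpha}\in\tilde W^\Gamma$. If $q=\id$, then it is
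regular, because its image contains $|\Gamma|$ times the sum of the roots
in a $\Gamma$-stable positive system.

\begin{para}[Conorms]
A norm defines a $k$-homomorphism
$\widehat N\colon T^\wedge\to\tilde T^\wedge$. Say that elements $g$ and
$\tilde g$ as in (A) \emph{match} if $c_{\tilde g}=i\circ c_g$. By (A),
every $g$ has a match. Since $Nw=i(w)N$, the map
\[
\nu=\Int(\tilde g)\circ\widehat N\circ\Int(g)\inv\colon\
gT^\wedge g\inv\longrightarrow\tilde g\tilde T^\wedge\tilde g\inv
\]
is then defined over $k$. We call it a \emph{toral conorm} of $N$.

For a parascopic datum, these are the conorm homomorphisms of
\cite[\S2]{AL2}, written in terms of the dual groups alone. The map $\Nst$
constructed in \cite[Theorem 11.1]{AL1} is characterized by
\begin{equation}
\label{eq:stable}
\Nst([s])=[\nu(s)]
\end{equation}
for all toral conorms $\nu$ and all $k$-points $s$ of the domain of
$\nu$, where brackets denote stable classes. We use nothing else about it.
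\end{para}

\begin{rem}
\label{rem:choices}
(a) Suppose that $n$ and $\tilde n$ represent $w$ and $i(w)$. If $g$ and
$\tilde g$ match, then so do $gn$ and $\tilde g\tilde n$, since
$c_{gn}(\sigma)=w\inv c_g(\sigma)\sigma(w)$, and the two pairs give the
same $\nu$. Thus a toral conorm on a torus $S$ can be written using any
$g$ that conjugates $T^\wedge$ to $S$.

(b) We may conjugate $T^\wedge$ and $\tilde T^\wedge$ by matching elements
$g_0$ and $\tilde g_0$, and transport the norm to the new tori. This
replaces $g$ by $gg_0\inv$ and $c_g$ by $c_gc_{g_0}\inv$, so the set of
toral conorms does not change. Since $G^\wedge$ is quasisplit, we can
arrange in this way that $\Phi$ has an invariant base.
\end{rem}

\begin{para}[Operations]
Norms can be \emph{composed}, and they have \emph{direct products}. For a
finite separable extension $E/k$, induction from $\Gal(E)$ to $\Gal(k)$
takes a norm $N'$ over $E$ to its \emph{Weil restriction} $\Weil_{E/k}N'$.
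Finally, suppose that $X'\subseteq X$ and $\tilde X'\subseteq\tilde X$ are
invariant sublattices of finite index that contain the roots, and that $N$
restricts to $N'\colon X'\to\tilde X'$. We then call $(N,i)$ a
\emph{central quotient} of $(N',i)$. The sublattices correspond to central
$k$-isogenies $f\colon G'^\wedge\to G^\wedge$ and
$\tilde f\colon\tilde G'^\wedge\to\tilde G^\wedge$, and we take the
preimages of $T^\wedge$ and $\tilde T^\wedge$ as base tori.

A norm is \emph{built from} certain norms, defined over finite separable
extensions of $k$, if it is obtained from them by finitely many of these
four operations.
\end{para}

\begin{lem}
\label{lem:operations}
Let $\nu_1$, $\nu_2$, $\nu'$ be toral conorms of $N_1$, $N_2$, $N'$.
\begin{enumerate}[(a)]
\item
If the target of $\nu_1$ is the domain of $\nu_2$, then $\nu_2\circ\nu_1$
is a toral conorm of $N_2\circ N_1$.
\item
The map $\nu_1\times\nu_2$ is a toral conorm of $N_1\times N_2$.
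\item
The map $\Weil_{E/k}\nu'$ is a toral conorm of $\Weil_{E/k}N'$.
\item
A central quotient of $N'$ has a toral conorm $\nu$ with
$\nu\circ f=\tilde f\circ\nu'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), Remark \ref{rem:choices}(a) lets us write $\nu_1$ and $\nu_2$
using pairs $(g,g_1)$ and $(g_1,g_2)$, and then $g$ matches $g_2$. Part
(b) is clear. Let $\nu'$ come from the pair $(h,\tilde h)$. For (c),
choose representatives $\sigma_j$ of $\Gal(k)/\Gal(E)$, and put
$g=(\sigma_j h)_j$ and $\tilde g=(\sigma_j\tilde h)_j$. If
$\sigma\sigma_j=\sigma_l\tau$ with $\tau\in\Gal(E)$, then the $l$th
component of $c_g(\sigma)$ is $\sigma_l(c_h(\tau))$. The same holds with
tildes, so $g$ and $\tilde g$ match. For (d), use
$(f(h),\tilde f(\tilde h))$.
\end{proof}

Every maximal $k$-torus of a product, a Weil restriction, or a central
quotient is a product, a Weil restriction, or an image of maximal tori.
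So by \eqref{eq:stable} and the lemma, \emph{an expression for a norm is
also an expression for its conorm}. In case (d), this means that
$\Nst([s])=[\tilde f(\nu'(s'))]$ for any geometric point $s'$ over $s$,
just as in \cite[(4.4)]{AL2}.

\begin{defn}
\label{defn:basic}
The following norms of parascopic data are called \emph{basic}.
\begin{enumerate}[(1)]
\item A morphism $\Psi\to\tilde\Psi$ that is bijective on roots.
\item Multiplication by an integer $m\geq1$, from $\Psi$ to itself.
\item The diagonal maps $\diag\colon\Psi\to\Psi^r$ and
$\diag_{E/k}\colon\Psi\to\Weil_{E/k}\Psi$, for $E/k$ finite Galois.
\item The identity map $(X,\Phi)\to(X,\tilde\Phi)$, for $\Phi$ dual-closed
in $\tilde\Phi$.
\item The map $N_\Gamma$, where $\Gamma$ has order $2$ and acts faithfully
on $\tilde\Phi=A_{2n}$, and $\Phi$ is the set $B_n$ of nondivisible roots
or the set $C_n$ of nonmultipliable roots in $\res\tilde\Phi$.
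\item The map $N_\Gamma$, where $\Phi=\res\tilde\Phi$ is as in
Table \ref{table:folding}.
\item The identity map $(X,\Phi)\to(X,\tilde\Phi)$, for
$\Phi\subset\tilde\Phi$ as in Table \ref{table:subsystem}.
\end{enumerate}
In (5)--(7), we take $\tilde X=\Z\tilde\Phi$. All basic norms are regular.
\end{defn}

\begin{table}[ht]
\[
\begin{array}{l|ll}
\tilde\Phi & \Phi & \\ \hline
B_n & D_n\Long & \\
C_n & C_r\times C_s & (r+s=n)\\
    & C_r^{\,m} & (rm=n,\ m\geq3,\ \text{factors permuted transitively})\\
F_4 & B_4 & \\
    & C_3\times A_1\Long & \\
    & {}^3D_4\Long,\ {}^6D_4\Long & \\
G_2 & A_2\Long &
\end{array}
\]
\caption{Exceptional invariant subsystems}
\label{table:subsystem}
\end{table}

\section{Maximal invariant subsystems}
\label{sec:subsystems}

\begin{prop}
\label{prop:subsystems}
Let $\tilde\Phi$ be irreducible and reduced, and let $\Phi$ be maximal
among its proper invariant subsystems. Then $\Phi$ is dual-closed or
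appears in Table \ref{table:subsystem}.
\end{prop}

\begin{proof}
Suppose that $\alpha^\vee+\beta^\vee=\lambda^\vee$, with
$\alpha,\beta\in\Phi$ and $\lambda\in\tilde\Phi\smallsetminus\Phi$. The
angle between $\alpha$ and $\beta$ is not obtuse, or else $\lambda^\vee$
would be the reflection of one summand in the other. So $\lambda^\vee$ is
longer than both summands. It follows that $\lambda$ is short, that
$\alpha$ and $\beta$ are long, and that $\alpha\perp\beta$ except in type
$G_2$.

Let $S$ be the set of short roots of $\tilde\Phi$ that lie in $\Phi$, and
let $U$ be its span. Note that $S$ omits the short root $\lambda$. If $S$
is empty, then $\Phi=\tilde\Phi\Long$ by maximality. For each
$\theta\in\Phi$, the reflection $w_\theta$ preserves $U$, so
$\theta\in U\cup U^\perp$. By irreducibility and maximality,
\begin{equation}
\label{eq:U}
\Phi=\tilde\Phi\cap(U\cup U^\perp)
\qquad\text{if $0\neq U\neq\Q\tilde\Phi$.}
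\end{equation}

\emph{Type $G_2$.}
The rotation $w_\alpha w_\beta$ has order $3$, and permutes the three
pairs of opposite short roots transitively. So $S$ is empty.

\emph{Type $B_n$.}
The short roots are the $\pm e_a$, so $U$ is a proper coordinate subspace.
If it were nonzero, then \eqref{eq:U} would put $\lambda$ in $\Phi$. So
$S$ is empty.

\emph{Type $C_n$.}
We may take $\alpha=2e_1$, $\beta=2e_2$, and $\lambda=e_1+e_2$. Write
$a\sim b$ if $a=b$ or if $\Phi$ contains one of $e_a\pm e_b$. Reflecting
one such root in another shows that this is an equivalence relation. We
have $1\not\sim2$, since $w_\beta$ interchanges $e_1\pm e_2$. Thus the
product of the systems $C_J$, over the equivalence classes $J$, is a
proper invariant subsystem containing $\Phi$, and so equals $\Phi$. If
$\Gal(k)$ is transitive on the classes, then they have equal size. If not,
then we can merge them into two invariant blocks, and maximality gives
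$\Phi=C_r\times C_s$.

\emph{Type $F_4$.}
Take the short roots to be $\pm e_a\pm e_b$, and the long roots to be
$\pm2e_a$ and $\pm e_1\pm e_2\pm e_3\pm e_4$. The relation ``orthogonal or
proportional'' divides the short roots into three classes, and each class
forms a subsystem $B_4$ together with the long roots. If $S$ is nonempty
and lies in one class, then that class is invariant, and $\Phi=B_4$. If
$S$ is empty, then $\Phi=D_4\Long$, and by maximality no class is
invariant. So $\Gal(k)$ permutes the classes transitively. Since $W$ fixes
each class, $\Phi$ has type ${}^3D_4$ or ${}^6D_4$.

Otherwise, we may assume that $S$ contains $e_1-e_2$ and $e_2-e_3$. The
short roots outside their span form three orbits under permutations of
$e_1,e_2,e_3$ and negation, represented by $e_1-e_4$, $e_2+e_4$, and
$e_1+e_2$. Any two of these generate the third, so $S$ meets at most one
orbit. If it meets none, then by \eqref{eq:U} the long roots of $\Phi$ are
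$\pm2e_4$ and $\pm(e_1+e_2+e_3\pm e_4)$. No two of these are orthogonal,
which contradicts $\alpha\perp\beta$. So $S$ meets exactly one orbit. Then
$U$ is the hyperplane orthogonal to one of the long roots just listed, and
\eqref{eq:U} gives $\Phi=C_3\times A_1\Long$.
\end{proof}

\section{Decompositions coming from irreducible components}
\label{sec:components}

Call a parascopic datum \emph{elementary} if $\tilde\Phi$ is irreducible,
$\tilde X=\Z\tilde\Phi$, $q=\id$, and $\Gamma$ acts faithfully and has
order at most $3$. The \emph{defect} of any datum is the nonnegative
integer $|\tilde\Phi|-|\Phi|$.

\begin{prop}
\label{prop:elementary}
The norm of a parascopic datum is built from basic norms of kinds
\textup{(1)--(3)} and from norms of elementary data of no greater defect.
\end{prop}

\begin{proof}
The map $q\colon\Psi\to(\res\tilde X,q(\Phi))$ is of kind (1). Removing
this factor, we may assume that $q=\id$. Now $N=N_\Gamma$ is regular, so
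all further factorizations can be checked on lattices.

Let $\tilde X_0\subseteq\tilde X$ be the annihilator of the coroots. The
sublattice $\tilde X_0\oplus\Z\tilde\Phi$ and its image in $X$ exhibit $N$
as a central quotient of the product of
$\res\tilde X_0\to\tilde X_0$ and $\res(\Z\tilde\Phi)\to\Z\tilde\Phi$. The
first factor involves no roots, so it is of kind (1). We may therefore
assume that $\tilde X=\bigoplus_j\Z\tilde\Phi_j$, where the $\tilde\Phi_j$
are the irreducible components.

Let $\Gamma_j$ be the stabilizer of $j$. For a $\Gamma$-orbit $o$ of
components, let $X_o$ be the common image in $X$ of the $\Z\tilde\Phi_j$
with $j\in o$, and let $\Psi_o=(X_o,\Phi_o)$, where $\Phi_o=\Phi\cap X_o$.
Since $X$ is free on the $\Gamma$-orbits of simple roots, we have
$\Psi=\prod_o\Psi_o$, and $X_o={}_{\Gamma_j}(\Z\tilde\Phi_j)$ for every
$j\in o$. For $x\in\Z\tilde\Phi_j$, the $j$th component of
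$\sum_{\gamma\in\Gamma}\gamma x$ is $\sum_{\gamma\in\Gamma_j}\gamma x$.
Hence $N$ is the composition
\begin{equation}
\label{eq:factor}
\prod_o\Psi_o
\xrightarrow{\ \text{diagonal}\ }
\prod_o\prod_{j\in o}\Psi_o
\xrightarrow{\ \prod N_{\Gamma_j}\ }
\prod_j(\Z\tilde\Phi_j,\tilde\Phi_j).
\end{equation}
Both arrows are equivariant, with $\Gal(k)$ permuting the indices $o$
and $j$.

A product of maps whose factors are permuted by $\Gal(k)$ is a product of
Weil restrictions, one for each Galois orbit of indices. So it suffices to
treat each factor over the field of definition of its index.

Let $E$ be the field of definition of $o$. The action of $\Gal(E)$ on $o$
commutes with the transitive action of $\Gamma$, so all points have the
same stabilizer $\Gal(E')$, and $E'/E$ is Galois. The diagonal map of
$\Psi_o$ is thus
$\Psi_o\to\Weil_{E'/E}\Psi_o\to(\Weil_{E'/E}\Psi_o)^r$, where $r$ is the
number of $\Gal(E)$-orbits. Both steps are of kind (3).

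The image of $\Gamma_j$ in the symmetry group of the Dynkin diagram of
$\tilde\Phi_j$ either has order at most $3$, or is $S_3$ in type $D_4$.
Let $\Delta$ be this image in the first case, and its subgroup of order
$3$ in the second. Then $\Delta$ and $\Gamma_j$ have the same orbits on
simple roots. So they give the same restricted root datum, and
$N_{\Gamma_j}=mN_\Delta$ with $m=|\Gamma_j|/|\Delta|$. Here $m$ is of kind
(2), and $N_\Delta$ is the norm of an elementary datum. Its defect is
$|\tilde\Phi_j|-|\Phi_o|$. The original defect is the sum over $o$ of the
nonnegative numbers $|o|\,|\tilde\Phi_j|-|\Phi_o|$, so it is at least as
large.
\end{proof}

\section{Conorms as morphisms of dual groups}
\label{sec:pointwise}

\begin{defn}[cf.\ {\cite[Definition 8.1]{AL2}}]
A \emph{pointwise conorm} for a norm is a $k$-morphism of varieties
$F\colon G^\wedge\to\tilde G^\wedge$ that preserves geometric conjugacy
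and restricts to a toral conorm on every maximal $k$-torus. We call $F$
\emph{absolute} if it is also a pointwise conorm over $k\sep$.
\end{defn}

\begin{lem}
\label{lem:closure}
If a norm is built from norms that have absolute pointwise conorms, then
it has one too.
\end{lem}

\begin{proof}
For the first three operations, take $F_2\circ F_1$, $F_1\times F_2$, and
$\Weil_{E/k}F'$, and apply Lemma \ref{lem:operations}. Note that over
$k\sep$, the last of these is a product of Galois conjugates of $F'$.

For a central quotient, let $Z$ be the scheme-theoretic kernel of $f$. It
lies in every maximal $k\sep$-torus $S'$ of $G'^\wedge$, and on $S'$ we
have $\tilde f\circ F'=\nu\circ f$ for some toral conorm $\nu$. So the
morphisms $(z,x)\mapsto\tilde fF'(zx)$ and $(z,x)\mapsto\tilde fF'(x)$
agree on each $Z\times S'$. The union of the $S'$ is dense in the reduced
scheme $G'^\wedge$, so the two morphisms agree on $Z\times G'^\wedge$.
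(Expand functions in a basis of $k[Z]$.) Thus
$\tilde f\circ F'=F\circ f$ for a $k$-morphism $F$ on
$G^\wedge=G'^\wedge/Z$. It preserves conjugacy because $f$ is surjective
on geometric points, and it has the required restrictions by
Lemma \ref{lem:operations}(d).
\end{proof}

\begin{lem}
\label{lem:hom}
A $k$-homomorphism $F\colon G^\wedge\to\tilde G^\wedge$ that extends a
toral conorm of a regular norm is an absolute pointwise conorm for it.
\end{lem}

\begin{proof}
By Remark \ref{rem:choices}(b), we may assume that $F$ extends
$\widehat N$. By regularity, the centralizer of $F(T^\wedge)$ is
$\tilde T^\wedge$. So $F$ maps the normalizer of $T^\wedge$ to that of
$\tilde T^\wedge$. The induced map of Weyl groups forms a norm with $N$,
and hence equals $i$. Therefore $g$ always matches $F(g)$, and $F$
restricts on $gT^\wedge g\inv$ to the toral conorm of this pair. The same
argument applies over $k\sep$.
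\end{proof}

In type $A_{2n}$, we use the following coordinates. The roots are
$\epsilon_a-\epsilon_b$ for distinct $a,b\in\{-n,\dots,n\}$, and the
involution is $\epsilon_a\mapsto-\epsilon_{-a}$. Restriction sends
$\epsilon_{\pm a}$ to $\pm e_a$ for $a>0$, and $\epsilon_0$ to $0$. Thus
$\res(\Z\tilde\Phi)=\bigoplus\Z e_a$, and
$N_\Gamma(e_a)=\epsilon_a-\epsilon_{-a}$.

\begin{prop}
\label{prop:basic}
Basic norms of kinds \textup{(1)--(5)} have absolute pointwise conorms.
\end{prop}

\begin{proof}
For (2), take $s\mapsto s^m$. In the other cases, we give a homomorphism
to which Lemma \ref{lem:hom} applies. For (3), take the diagonal embedding
in $(G^\wedge)^r$ or in $\Weil_{E/k}G^\wedge$. For the rest, use
Remark \ref{rem:choices}(b) to assume that $\Phi$ has an invariant base.
Then (B) gives an isotypy for (1). For (4), fact (C) gives a $k$-subgroup
of $\tilde G^\wedge$ with coroots $\Phi$. The invariant base makes it
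quasisplit, so (B) identifies it with $G^\wedge$.

In (5), the Dynkin diagram of $\Phi$ has no symmetries, so $\Gal(k)$ acts
trivially on $X$. Thus $G^\wedge$ is the split group $\Sp_{2n}$ if
$\Phi=B_n$, and $\SO_{2n+1}$ if $\Phi=C_n$. Moreover, $\Gal(k)$ preserves
each $\Gamma$-orbit in $\tilde\Phi$, so it preserves the $\Gamma$-stable
base and acts through $\Gamma$. Hence $\tilde G^\wedge$ is either
$\SL_{2n+1}$, or the special unitary group of any nondegenerate
antidiagonal Hermitian form over a certain separable quadratic extension
$E/k$. In both cases $\tilde T^\wedge$ is the diagonal torus.

Let $G^\wedge$ act on $k^{2n+1}$ by its standard representation, with a
trivial line inserted in the middle for $\Sp_{2n}$. On cocharacters, this
is $e_a\mapsto\epsilon_a-\epsilon_{-a}$, as required. In the unitary case,
we must also find an invariant antidiagonal Hermitian form. For
$\Sp_{2n}$, multiply the symplectic form by a nonzero element of $E$ of
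trace zero, and add the norm form on the middle line. For $\SO_{2n+1}$,
use the symmetric bilinear form if $\chr k\neq2$. If $\chr k=2$, first map
$\SO_{2n+1}$ to $\Sp_{2n}$ by its action on the quotient by the radical of
that form, and then use the embedding of $\Sp_{2n}$.
\end{proof}

\section{Reducing general conorms to special cases}
\label{sec:reduction}

We can now state and prove the main result.

\begin{thm}
\label{thm:main}
Let $\tilde G$ and $G$ be quasisplit connected reductive groups over a
field $k$, let $\Gamma$ be a finite group, and fix a parascopic datum for
$(\tilde G,\Gamma,G)$.
\begin{enumerate}[(a)]
\item
Its norm, and hence its conorm $\Nst$, is obtained by compositions, direct
products, Weil restrictions, and central quotients from the basic ones of
Definition \ref{defn:basic}.
\item
If some such expression avoids Tables \ref{table:folding} and
\ref{table:subsystem}, then the datum has a pointwise conorm. One obtains
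it by applying the same operations to the isotypies, power maps, diagonal
maps, and homomorphisms of dual groups in Proposition \ref{prop:basic}.
\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}
Part (b) follows from Proposition \ref{prop:basic} and
Lemma \ref{lem:closure}. We prove (a) by induction on the defect, for all
fields at once. By Proposition \ref{prop:elementary}, we may assume that
the datum is elementary. If $\Gamma=1$ and $\Phi=\tilde\Phi$, then $N$ is
the identity. In every other case, we write $N$ as the norm of a datum of
smaller defect followed by a basic norm.

Suppose that $\Phi\subseteq\Phi'\subseteq\res\tilde\Phi$, where $\Phi'$ is
a reduced invariant subsystem, $|\Phi'|<|\tilde\Phi|$, and
$N_\Gamma\colon(X,\Phi')\to\tilde\Psi$ is basic. Then
$(X,\Phi)\to(X,\Phi')\to\tilde\Psi$ is a factorization of the desired
form. If $\Gamma=1$, then by Proposition \ref{prop:subsystems} we can take
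for $\Phi'$ any maximal proper invariant subsystem containing $\Phi$. In
the cases of Table \ref{table:folding}, we take $\Phi'=\res\tilde\Phi$.

There remains the involution of $A_{2n}$. Let $J=\{a>0\mid e_a\in\Phi\}$,
and let $J^c$ be its complement in $\{1,\dots,n\}$. The reflections of
$\Phi$ preserve the span $U$ of the $e_a$ with $a\in J$, so
$\Phi\subset U\cup U^\perp$. Since $\Phi$ is reduced, it follows that
$\Phi\subseteq B_J\times C_{J^c}$. If $J^c$ or $J$ is empty, then we take
$\Phi'=B_n$ or $C_n$.

Otherwise, let $\tilde\Phi'$ consist of the roots $\epsilon_a-\epsilon_b$
with $a$ and $b$ both inside or both outside $K=J\cup\{0\}\cup-J$. Each
element of $\Gal(k)$ acts, up to sign, by a permutation of the indices
that commutes with $a\mapsto-a$, and this permutation preserves $K$
because $\Phi$ is invariant. Thus $\tilde\Phi'$ is a proper Levi subsystem
stable under $\Gamma$ and $\Gal(k)$, and
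$\res\tilde\Phi'=BC_J\times C_{J^c}$ contains $\Phi$. So $N$ factors as
\[
(X,\Phi)\xrightarrow{\ N_\Gamma\ }(\tilde X,\tilde\Phi')
\xrightarrow{\ \id\ }(\tilde X,\tilde\Phi).
\]
The first arrow comes from a datum of smaller defect, and the second is of
kind (4). This completes the proof. \qed

\subsection{The additional subsystems of $C_n$}
The rest of the paper justifies our two corrections to \cite{AL2}.

\begin{example}
\label{ex:missing}
Let $E/k$ be a separable cubic extension, and consider
$G=\Weil_{E/k}\SL_2\subset\tilde G=\Sp_6$, with $\Gamma=1$. Here
$\Phi=\{\pm2e_a\}\subset C_3$, and $\Gal(k)$ permutes the three axes
transitively. An invariant subsystem that contains $\Phi$ and one short
root is all of $C_3$. So $\Phi$ is maximal among proper invariant
subsystems. It is not dual-closed, and it is absent from
\cite[Table 11.2]{AL2}.

Nor can its norm be built from the cases listed in \cite{AL2}. Each of
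them maps the span of the roots injectively into the span of the roots.
Since $\Phi$ and $\tilde\Phi$ have equal rank, only cases that preserve
the rank could occur, namely isotypies, powers, and inclusions of
subsystems. By induction on its length, an expression in these gives a
chain of invariant subsystems from $\Phi$ to $\tilde\Phi$ in which each
step is, on each component of the larger system, dual-closed or an entry
of that table. Maximality rules this out.
\end{example}

\subsection{The foldings of $D_4$ and $E_6$}
For these two cases, \cite[Example 11.2]{AL2} proposes the map
$s\mapsto\iota(s^{|\Gamma|})$, where $\iota$ embeds $G^\wedge$ in
$\tilde G^\wedge$. On cocharacters, this map is divisible by $|\Gamma|$.
But $N_\Gamma$ is not, as one sees by applying it to the image of a simple
root that $\Gamma$ moves. In general, no other formula works either.

\begin{prop}
\label{prop:no-pointwise}
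If $k=\CC$, then no norm from Table \ref{table:folding} has a pointwise
conorm.
\end{prop}

\begin{proof}
Suppose that $F$ is one, and let $L\colon\mf g\to\tilde{\mf g}$ be its
differential at $1$. This is a linear map between the Lie algebras of the
dual groups. On each Cartan subalgebra it has the form
$\Ad(\tilde g)N\Ad(g)\inv$, and after conjugating $F$ we may assume that
$L=N$ on $\mf t=X\otimes\CC$. Let $\tilde\kappa$ be the Killing form of
$\tilde{\mf g}$, and put $\kappa(x,y)=\tilde\kappa(Lx,Ly)$. The function
$\kappa(x,x)$ is nonzero and constant on semisimple orbits, so $\kappa$ is
invariant and nondegenerate. Consider the alternating forms
\[
\omega(x,y,z)=\tilde\kappa([Lx,Ly],Lz),\qquad
\omega_0(x,y,z)=\kappa([x,y],z).
\]
If $x$ is semisimple and $[x,y]=0$, then $[Lx,Ly]=0$, because the
centralizer of $x$ is spanned by Cartan subalgebras containing $x$. So
both forms vanish for such $x$ and $y$.

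For a root $a$ of $\mf g$, let $u_a$ be a root vector and
$\mf s_a\cong\mf{sl}_2$ the corresponding subalgebra. On
$\mf t+\mf s_a=\ker a\oplus\mf s_a$, both forms factor through the line
$\bigwedge^3\mf s_a$, so there $\omega=\eta_a\omega_0$ for a scalar
$\eta_a$.

We first show that $\eta_a=\eta_b$ if $a+b$ is a root. (This is an
instance of the principle that forms vanishing on commuting pairs factor
through the bracket; cf.\ \cite{kostant,bresar}.) Choose $h\in\mf t$ with
$a(h)=0$ and $b(h)=1$. Differentiating
$\omega(\Ad(g)h,\Ad(g)u_a,z)=0$ in the direction $u_b$ gives
$\omega(u_a,u_b,z)=\omega(h,[u_a,u_b],z)$, and likewise for $\omega_0$.
With $c=-a-b$, we get
\[
\omega(u_a,u_b,u_c)=\eta_c\,\omega_0(u_a,u_b,u_c).
\]
Since $\omega_0(u_a,u_b,u_c)\neq0$, symmetry gives $\eta_a=\eta_b=\eta_c$.

Next we compute $\eta_a$ for $a=\alpha^\vee$. Let
$\Theta\subset\tilde\Phi$ be the orbit over $\alpha$, and put
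$m=|\Gamma|/|\Theta|$, so that $N\alpha=m\sum_{\theta\in\Theta}\theta$.
The centralizer $M$ of $N(\ker a)$ in $\tilde G^\wedge$ is a Levi subgroup
with coroots $\pm\Theta$. Its Lie algebra contains $L(\mf s_a)$, and is
the sum of its center and one copy of $\mf{sl}_2$ for each
$\theta\in\Theta$. Let $L_\theta$ be the corresponding component of
$L|_{\mf s_a}$. A semisimple $y\in\mf s_a$ equals $\Ad(g)(t\alpha)$, where
$t\in\CC$ and $g$ centralizes $\ker a$. On $\Ad(g)\mf t$ we have
$L=\Ad(\tilde g)N\Ad(g)\inv$, and restricting to $\ker a$ shows that
$\tilde g\in M$. So $L_\theta y$ is conjugate to $mt\theta$. Hence
$L_\theta/m$ is an isometry for the Killing forms of the two copies of
$\mf{sl}_2$. As $\mathrm{O}_3=\{\pm1\}\times\Aut(\mf{sl}_2)$, it follows
that $[L_\theta x,L_\theta y]=\pm mL_\theta[x,y]$, with a sign depending
only on $\theta$. Evaluating both forms on $(u_a,u_{-a},\alpha)$, we find
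that
\[
\eta_a=\frac{m}{|\Theta|}\sum_{\theta\in\Theta}\pm1 .
\]
Thus $|\eta_a|=|\Gamma|$ if $\Theta$ is a single root, and
$|\eta_a|\leq1$ if $\Theta$ is a free orbit. In each row of
Table \ref{table:folding}, some fixed simple root is adjacent to one with
a free orbit. These give roots $a$ and $b$ of $\mf g$ whose sum is a root,
with $\eta_a\neq\eta_b$. This is a contradiction.
\end{proof}

\begin{rem}
If $\chr k=|\Gamma|$, then a norm from Table \ref{table:folding} does have
an absolute pointwise conorm, and so may be allowed in
Theorem \ref{thm:main}(b). Indeed, as in Proposition \ref{prop:basic}, we
may assume that $\Gal(k)$ acts trivially on $X$ and preserves the
$\Gamma$-stable base. Let $\Gamma$ act on $\tilde G^\wedge$ preserving an
invariant pinning. The fixed points form a split group $H$ with
cocharacter module $\tilde X^\Gamma$ and coroots
$\sum_{\theta\in\Theta}\theta$ (\cite[Theorem 8.2]{steinberg},
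\cite{AL3}). We have $N\alpha=m\sum_{\theta\in\Theta}\theta$ and
$\theta^\vee\circ N=m\alpha^\vee$, with $m\in\{1,\chr k\}$. By
\cite[XXIII, 4.1]{sga3}, a map with these properties is induced by a
$k$-isogeny $G^\wedge\to H$, and Lemma \ref{lem:hom} applies. Such
exceptional isogenies are used for a similar purpose by Treumann and
Venkatesh \cite{treumann-venkatesh}. We do not settle the remaining
positive characteristics.
\end{rem}

\end{document}
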